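\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}
\title{Sharp growth threshold and boundary concentration for nodal solutions to semilinear elliptic equations with Trudinger--Moser critical nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the critical problem
\[
-\Delta u=\la\,u\,k(u)e^{u^2}\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
in a smooth bounded planar domain. We prove that the energy has a minimizer on the nodal Nehari set, for every domain and every $\la$ below the first eigenvalue, if and only if $k(t)\to\infty$ as $t\to\infty$. The existence theorem of Adimurthi--Yadava requires faster than exponential growth of $k$, which is optimal for radial solutions. Without symmetry, the borderline case is therefore the Moser--Trudinger equation $k\equiv1$ itself. Compactness is lost through a bubble at the boundary. We show that this also happens along exact solutions: on the disc, the Moser--Trudinger equation has nodal solutions which blow up at a boundary point and converge weakly to a positive solution $u_0$ with $|\nabla u_0|^2=\la$ on the boundary.
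\end{abstract}

\section{Introduction}
This paper concerns sign-changing solutions of
\begin{equation}\label{p}
\begin{cases}
-\Delta u=\la f(u)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\qquad f(t)=t\,k(t)e^{t^2}.
\end{equation}
Here $\Omega\subset\mathbb R^2$ is a smooth bounded domain, $0<\la<\Lambda_1$, and $\Lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$. The growth of $f$ is critical for the Trudinger--Moser inequality \cite{T,M},
\begin{equation}\label{TM}
\sup\Big\{\int_\Omega e^{u^2}dx\ \Big|\ u\in H^1_0(\Omega),\ \int_\Omega|\nabla u|^2dx\le4\pi\Big\}<\infty .
\end{equation}
The case $k\equiv1$ is the Euler--Lagrange equation of \eqref{TM}, known as the Moser--Trudinger equation.

Adimurthi \cite{A} found a positive solution of least energy. Druet--Thizy \cite{DT} described the blow-up of energy bounded positive solutions of the Moser--Trudinger equation: it occurs only as $\la\to0$, at interior points, and with zero weak limit.

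For nodal solutions the factor $k$ matters much more. Take $k(t)=e^{\alpha|t|^\beta}$ with $\alpha>0$ and $0<\beta<2$. Adimurthi--Yadava \cite{AY1} extended the method of Cerami--Solimini--Struwe \cite{CSS} and obtained a nodal solution in every domain when $\beta>1$. In \cite{AY2} they showed that, if $\beta\le1$ and $\la$ is small, the disc carries no \emph{radial} nodal solution. Since then $\beta=1$ has been studied as the borderline. Grossi--Naimen \cite{GN} and Grossi--Mancini--Naimen--Pistoia \cite{GMNP} found interior concentration as $\beta\downarrow1$. Naimen \cite{N} classified the radial blow-up and showed that the weak limit must then satisfy $|u_0(0)|\ge\alpha/2$.

Less is known below this borderline. In a disc, nodal solutions can be built by odd reflections \cite{AY1}. Alves--Pereira \cite{AP} obtained least energy nodal solutions when $f$ dominates a sufficiently large multiple of a power. For $k\equiv1$, Martinazzi--Thizy--V\'etois \cite{MTV} constructed interior clusters with a nonzero weak limit, in symmetric domains and with a varying weight in the equation.

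Two questions remain. What is the true threshold for least energy nodal solutions when no symmetry is imposed? What kind of concentration occurs at that threshold? We answer the first completely within the class (F) below. For the second, we exhibit concentration at the boundary.

\subsection{Main theorems}
We assume throughout:
\begin{enumerate}
\item[(F)] $k$ is continuous, even and positive, $k(0)=1$, and $k(t)e^{t^2}$ is strictly increasing on $[0,\infty)$. As $t\to\infty$, $\log k(t)=o(t^2)$ and $k(t)\to\kappa\in(0,\infty]$.
\end{enumerate}
Put $F(t)=\int_0^tf(s)ds$ and $u^\pm=\max\{\pm u,0\}$, and define
\[
I_\la(u)=\frac12\int_\Omega|\nabla u|^2dx-\la\int_\Omega F(u)dx,\qquad
\mathcal N_\la=\{v\in H^1_0(\Omega)\setminus\{0\}\mid I_\la'(v)v=0\},
\]
\[
c_0(\la)=\inf_{\mathcal N_\la}I_\la,\qquad
c_1(\la)=\inf\{I_\la(u)\mid u^+,u^-\in\mathcal N_\la\}.
\]
A positive minimizer for $c_0(\la)$ is a \emph{ground state}. Every minimizer for $c_1(\la)$ solves \eqref{p} and has exactly two nodal domains (Lemma \ref{crit}). We call it a \emph{least energy nodal solution}. Let $B$ be the unit disc.

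\begin{theorem}[Dividing line]\label{th1}
Assume (F).
\begin{enumerate}
\item[(i)] If $\kappa=\infty$, then $c_1(\la)$ is attained for every $\Omega$ and every $\la\in(0,\Lambda_1)$.
\item[(ii)] If $\kappa<\infty$ and $\Omega=B$, there is $\hat\la>0$ such that, for all $\la\in(0,\hat\la)$, we have $c_1(\la)=c_0(\la)+2\pi$ and $c_1(\la)$ is not attained.
\end{enumerate}
\end{theorem}

No rate of divergence is needed in (i). In particular, the borderline $\beta=1$ disappears.

\begin{corollary}
For $k(t)=e^{\alpha|t|^\beta}$, a least energy nodal solution exists for all $\Omega$, $\la\in(0,\Lambda_1)$, $\alpha>0$ and $\beta\in(0,2)$. This fails for $\alpha=0$.
\end{corollary}

Part (i) follows from a criterion which also applies when $\kappa<\infty$.

\begin{theorem}[Boundary criterion]\label{th2}
Assume (F), and suppose that some ground state $u_0$ satisfies
\begin{equation}\label{cond}
\min_{\partial\Omega}|\nabla u_0|^2<\kappa\la .
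\end{equation}
Then $c_1(\la)<c_0(\la)+2\pi$, and $c_1(\la)$ is attained.
\end{theorem}

For $k\equiv1$ and $\Omega=B$, the Pohozaev identity turns \eqref{cond} into $\frac1\pi\int_Be^{u_0^2}dx<2$. The next theorem shows that solutions blow up when equality is reached.

\begin{theorem}[Boundary concentration]\label{th3}
Let $k\equiv1$ and $\Omega=B$. There are $\la_n\to\la_*\in(0,\Lambda_1)$, solutions $u_n$ of $-\Delta u_n=\la_nu_ne^{u_n^2}$ in $H^1_0(B)$ with exactly two nodal domains, and a point $x_0\in\partial B$ with the following properties.
\begin{enumerate}
\item[(i)] $u_n^+\to u_0$ in $H^1_0(B)$, where $u_0$ is a ground state for $\la_*$ and
\[
|\nabla u_0|^2=\la_*\ \text{ on }\partial B,\qquad \frac1\pi\int_Be^{u_0^2}dx=2 .
\]
\item[(ii)] $u_n^-\rightharpoonup0$ in $H^1_0(B)$, $\max u_n^-\to\infty$, and $|\nabla u_n^-|^2dx$ converges to $4\pi$ times the Dirac mass at $x_0$.
\item[(iii)] $\sup\{1-|x|\mid u_n(x)<0\}\to0$.
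\end{enumerate}
\end{theorem}

Neither the nonlinearity nor the domain varies with $n$, and there is no weight. To our knowledge, this is the first example of boundary blow-up for the Dirichlet Moser--Trudinger equation. The identity $|\nabla u_0|^2=\la_*$ takes the place of the amplitude condition of \cite{GMNP,N}. In higher dimensions, by comparison, excluding boundary concentration is the main step in the compactness theorem of Cheikh-Ali--Premoselli \cite{CP}.

\begin{remark}
Theorem \ref{th1} (ii) says that every nodal solution has energy strictly above $c_1(\la)$. It does not exclude nodal solutions. We do not treat $\kappa=0$, and we prove Theorem \ref{th3} only for the disc.
\end{remark}

\subsection{Outline of the proof}
Compactness holds below $c_0+2\pi$. To get below this level, one removes a region of size $\e$ from a ground state and inserts a negative bubble. In the interior, the removal costs energy of order $1/|\log\e|$, and only a large $k$ can compensate for this. At a boundary point, an optimally shaped region costs about $2\pi|\nabla u_0|^2\e^2$, while the bubble has energy about $2\pi-2\pi\kappa\la\e^2$. This gives \eqref{cond}.

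The lower bounds must hold for nodal domains of arbitrary shape. We obtain them from an isocapacitary inequality with a remainder (Lemma \ref{iso}) and a comparison with the disc (Proposition \ref{comp}). The comparison rests on Maz'ya's reduction along level sets \cite{Ma}. It is a converse to the transplantation used by Flucher \cite{F}. Lemma \ref{two} is in the spirit of the extremal problems for non-overlapping domains \cite{D}.

At the threshold the terms of order $\e^2$ cancel, and the curvature of $\partial B$ leaves a positive term of order $\e^3$. This barrier produces the solutions of Theorem \ref{th3} as local minimizers. We minimize over $\la$ as well, so that uniqueness and radial nondegeneracy of $u_0$ are never needed.

\subsection{Organization, definitions and notations}
Section \ref{s2} collects facts on the energy levels. Sections \ref{s3} and \ref{s4} give the upper and lower bounds, and Section \ref{s5} gives the barrier. The main theorems are proved in Section \ref{s6}. Section \ref{s7} discusses counterparts of Theorem \ref{th1} (ii). Lemma \ref{disc} is proved in the appendix.

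We write $\langle u,v\rangle=\int\nabla u\cdot\nabla v$ and $\|u\|^2=\langle u,u\rangle$, and $\|\cdot\|_p$ for the $L^p$ norm. The letters $C$ and $c$ denote positive constants which may change. We identify $\mathbb R^2$ with $\mathbb C$. Condition (F) gives, for every $\eta>0$,
\begin{equation}\label{gr}
F(t)\le\eta\,tf(t)+C_\eta,\qquad F(t)\le tf(t)\le C_\eta t^2e^{(1+\eta)t^2}.
\end{equation}
Also, $F(\sqrt s)$ is strictly convex in $s\geq0$. For $v\ne0$ and $u^\pm\ne0$, put
\[
m_\la(v)=\max_{t\ge0}I_\la(tv)>0,\qquad M_\la(u)=m_\la(u^+)+m_\la(u^-).
\]
The maximum is attained at the unique $t>0$ with $tv\in\mathcal N_\la$. This $t$ and $m_\la(v)$ are continuous in $(\la,v)$, and $\partial_\la m_\la(v)=-\int F(tv)$. We have $c_0(\la)=\inf m_\la$ and $c_1(\la)=\inf M_\la$.

\section{Energy levels and compactness}\label{s2}
We use Lions' theorem \cite[Theorem I.6]{L} in the following form. Let $\|v_n\|=1$ and $v_n\rightharpoonup v$ in $H^1_0(\Omega)$. Then $\int e^{pv_n^2}$ is bounded whenever $p(1-\|v\|^2)<4\pi$. If $v=0$ and $|\nabla v_n|^2dx$ converges to a measure which is not a Dirac mass, the same is true for some $p>4\pi$.

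\begin{lemma}\label{lsc}
Let $\la_n\to\la\in(0,\Lambda_1)$, $\|v_n\|=1$, $v_n\rightharpoonup v$, and $m_{\la_n}(v_n)\to\ell\le2\pi$.
\begin{enumerate}
\item[(i)] If $v\ne0$, then $m_\la(v)\le\ell$, and equality implies $v_n\to v$ strongly.
\item[(ii)] If $v=0$, then $\ell=2\pi$, and a subsequence of $|\nabla v_n|^2dx$ converges to a Dirac mass.
\end{enumerate}
\end{lemma}
\begin{proof}
If $t^2(1-\|v\|^2)<4\pi$, then $\int F(tv_n)\to\int F(tv)$ by Lions' theorem and \eqref{gr}. Hence
\[
\ell\ge I_\la(tv)+\tfrac12t^2(1-\|v\|^2),
\]
and this extends to $t^2(1-\|v\|^2)=4\pi$ by continuity.

Let $v\ne0$, and let $t_*$ maximize $I_\la(tv)$. Since $I_\la(tv)>0$ on $(0,t_*]$ and $\ell\le2\pi$, we must have $t_*^2(1-\|v\|^2)<4\pi$. Taking $t=t_*$ gives (i).

If $v=0$, we get $\ell\ge2\pi$. If the limit measure were not a Dirac mass, we could take some $t^2>4\pi$ and get $\ell>2\pi$.
\end{proof}

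The next lemma is standard; compare \cite{BWW}.

\begin{lemma}\label{crit}
If $u^\pm\in\mathcal N_\la$ and $u$ is a local minimizer of $M_\la$, then $u$ solves \eqref{p}. A global minimizer has exactly two nodal domains.
\end{lemma}
\begin{proof}
Suppose $I_\la'(u)\xi<0$. On $Q=[1-\sigma,1+\sigma]^2$, choose a continuous function $\chi$ with $0<\chi\le\sigma$ inside and $\chi=0$ on $\partial Q$. Put $w=su^+-tu^-+\chi(s,t)\xi$. For small $\sigma$, we have $I_\la(w)<I_\la(u)$ on all of $Q$. Miranda's theorem gives $(s,t)\in Q$ with $w^\pm\in\mathcal N_\la$, contradicting minimality.

So $u$ is a solution, and $u\in C^1(\overline\Omega)$. The restriction of $|u|$ to a nodal domain lies in $\mathcal N_\la$ and has positive energy. A third nodal domain could therefore be deleted to lower $M_\la$.
\end{proof}

Let $\delta(\la)$ be the value of $2\pi-c_0(\la)$ for $\Omega=B$. It is nondecreasing in $\la$. Put $L=\pi e\kappa/2$.

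\begin{lemma}\label{disc}
As $\la\to0$, the following hold.
\begin{enumerate}
\item[(i)] $\delta(\la)/\la\to L\in(0,\infty]$.
\item[(ii)] If $\kappa<\infty$, then $\delta(\la)-\delta(\la')\ge(L-o(1))(\la-\la')$ uniformly for $0<\la'<\la$.
\item[(iii)] If $k\equiv1$, then $\delta(\la)\le L\la(1+C\la)$.
\end{enumerate}
\end{lemma}

Let $D\subset\Omega$ be open. When the arguments of $\delta$ below are smaller than $\Lambda_1(B)$, we have two classical bounds. First, Schwarz symmetrization gives
\begin{equation}\label{FK}
m_\la(v)\ge2\pi-\delta(\la|D|/\pi)\qquad(0\ne v\in H^1_0(D)).
\end{equation}
Second, if $\Phi:B\to D$ is a conformal bijection, then
\begin{equation}\label{tr}
\inf_{0\ne v\in H^1_0(D)}m_\la(v)\le2\pi-\delta(\la|\Phi'(0)|^2).
\end{equation}
Indeed, for radial $V$ the function $V\circ\Phi^{-1}$ has the same Dirichlet integral as $V$, and the circular means of $|\Phi'|^2$ are at least $|\Phi'(0)|^2$.

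In particular $c_0(\la)<2\pi$, so Lemma \ref{lsc} recovers the existence of ground states.

\section{Energy of a boundary bubble}\label{s3}
\begin{proposition}\label{test}
Let $u_0$ be a ground state. There are sign-changing functions $u_\e$ with $m_\la(u_\e^+)\to c_0(\la)$ as $\e\to0$ and $m_\la(u_\e^-)<2\pi$. If \eqref{cond} holds, they can be chosen so that $M_\la(u_\e)<c_0(\la)+2\pi$ for small $\e$.
\end{proposition}
\begin{proof}
Let $b=\min_{\partial\Omega}|\nabla u_0|$. We may assume that this minimum is attained at the origin, with inner normal $(0,1)$. In the half-plane $\{x_2>0\}$ put
\[
G(x)=\log\frac{|x+i|}{|x-i|},\qquad \Psi_0=\min\{x_2,2G\},\qquad D_\sigma=\{G-x_2/2>\sigma\}\quad(\sigma>0).
\]
The set $D_\sigma$ is relatively compact in the half-plane. By the maximum principle it is connected and simply connected. Its Green function with pole $i$ is $G-x_2/2-\sigma$, so its conformal radius at $i$ is $2e^{-1/2-\sigma}$.

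Write $\Psi_0=2G-p$, where $p=(2G-x_2)^+$ has bounded support. We have $\langle\Psi_0,2G\rangle=4\pi\Psi_0(i)=4\pi$ and $\langle\Psi_0,p\rangle=\int\partial_2p=0$. Hence $\|\Psi_0\|^2=4\pi$.

Let $h=\inf_{D_\sigma}x_2>0$ and $\Psi=(1-\sigma)^{-1}(\Psi_0-\sigma h)^+$, with $\sigma<1$. Then $\Psi$ has compact support in the open half-plane, $\Psi\ge x_2$ on $D_\sigma$, and $\|\Psi\|^2\le4\pi(1-\sigma)^{-2}$.

Fix $b'>b$. For small $\e$, the set $\e\operatorname{supp}\Psi$ lies in $\Omega$, and $u_0\le b'x_2$ on it. Therefore
\[
w_\e=\big(u_0-b'\e\Psi(\cdot/\e)\big)^+
\]
vanishes on $\e D_\sigma$. Since $u_0$ is superharmonic, $\|w_\e\|^2\le\|u_0\|^2+b'^2\e^2\|\Psi\|^2$. Since $u_0=O(\e)$ on $\e\operatorname{supp}\Psi$, we have $\int F(tw_\e)\ge\int F(tu_0)-C\e^4$ for bounded $t$. The maximum point of $I_\la(tw_\e)$ tends to $1$, so
\[
m_\la(w_\e)\le c_0(\la)+2\pi(1-\sigma)^{-2}b'^2\e^2+o(\e^2).
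\]

By \eqref{tr}, there is $0\le v_\e\in H^1_0(\e D_\sigma)$ with $m_\la(v_\e)\le2\pi-\delta(4\la\e^2e^{-1-2\sigma})$. Put $u_\e=w_\e-v_\e$. Lemma \ref{disc} (i) gives
\[
\limsup_{\e\to0}\frac{M_\la(u_\e)-c_0(\la)-2\pi}{2\pi\e^2}\le\frac{b'^2}{(1-\sigma)^2}-\kappa\la e^{-2\sigma}.
\]
Under \eqref{cond}, the right side is negative for $b'$ close to $b$ and $\sigma$ small.
\end{proof}

\section{Lower bounds by capacity}\label{s4}
In this section $\Omega=B$, and $D\subset B$ is open. All compact sets $K\subset D$ are assumed to have positive area. We define
\[
T(K,D)=\frac{4\pi}{\operatorname{cap}(K,D)},\qquad \rho(K,D)=\frac{|K|}{\pi}e^{T(K,D)},
\]
where $\operatorname{cap}(K,D)=\inf\{\|p\|^2\mid p\in C_c^\infty(D),\ p\ge1\text{ on }K\}$.

Let $p$ be the capacitary potential and $T=T(K,D)$. For $0<s<T$, let $A(s)$ and $P(s)$ be the area and perimeter of $\{p>s/T\}$. The flux of $p$ through almost every level is $4\pi/T$. So the coarea formula and the Cauchy--Schwarz inequality give $P^2\le-4\pi A'$. With the isoperimetric inequality, we obtain
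\begin{equation}\label{lev}
|K|e^T\le e^sA(s)\le|D|,\qquad \int_0^T\Big(\frac{P^2}{4\pi}-A\Big)ds\le|D|-|K|e^T .
\end{equation}
In particular $\rho(K,D)\le|D|/\pi$. Our first result improves \eqref{FK}: up to a small error, only the sets with large $T$ matter.

\begin{proposition}\label{comp}
There are $c,C>0$, depending only on $f$, with the following property. Let $R,\eta>0$ satisfy $\la(R+\eta)\le c$, and suppose that
\[
\rho(K,D)\le R+\eta e^{-T(K,D)/8}\qquad\text{for all compact }K\subset D .
\]
Then $m_\la(v)\ge2\pi-\delta(\la Re^{C\la\eta})$ for all $0\ne v\in H^1_0(D)$.
\end{proposition}
\begin{proof}
By density we may assume $0\le v\in C_c^\infty(D)$. The function $j(\tau)=\int_{\{v=\tau\}}|\nabla v|$ is essentially bounded by $\int|\Delta v|$. Put
\[
s(\tau)=4\pi\int_0^\tau\frac{d\tau'}{j(\tau')}\qquad(0<\tau<\max v).
\]
Then $s(\tau)\le T(\{v\ge\tau\},D)$. To see this, replace $j$ by $j+\sigma$ in the definition of $s$. The function $\min\{1,s(v)/s(\tau)\}$ then has Dirichlet integral at most $4\pi/s(\tau)$ by the coarea formula, and we let $\sigma\to0$.

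Let $y(s)$ be the inverse of $s(\tau)$, extended by the constant $\max v$. It is Lipschitz, and
\[
\|v\|^2=4\pi\int_0^\infty y'^2ds,\qquad |\{v>y(s)\}|\le\pi(Re^{-s}+\eta e^{-9s/8}).
\]
The layer cake formula gives
\[
\int F(tv)\le\pi\int_0^\infty F(ty)\big(Re^{-s}+\tfrac98\eta e^{-9s/8}\big)ds .
\]

Define $t_1$ by $t_1^2\int y'^2=33/32$, and let $t\le t_1$. We have $y(s)^2\le s\int_0^sy'^2$ and $(33/32)^2<9/8-1/17$. Hence \eqref{gr} yields
\[
\int_0^\infty F(ty)e^{-9s/8}ds\le Ct^2\int_0^\infty y^2e^{-s/17}ds\le Ct^2\int_0^\infty y'^2e^{-s/20}ds .
\]
Thus, with $\theta=C\la\eta\le1/2$,
\[
I_\la(tv)\ge2\pi t^2\int_0^\infty(1-\theta e^{-s/20})y'^2ds-\pi\la R\int_0^\infty F(ty)e^{-s}ds .
\]

Change variables by $d\tilde s=ds/(1-\theta e^{-s/20})$, so that $s\le\tilde s\le s+40\theta$. Let $V\in H^1_0(B)$ be the radial function equal to $y$ at $\tilde s=-2\log|x|$. The last inequality becomes
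\[
I_\la(tv)\ge I_\mu(tV)\quad(t\le t_1),\qquad \mu=\la Re^{40\theta}.
\]
If $I_\mu(tV)$ attains its maximum in $[0,t_1]$, then $m_\la(v)\ge2\pi-\delta(\mu)$, as claimed.

Otherwise $\mu\int t_1Vf(t_1V)\le\|t_1V\|^2$. We also have $\|t_1V\|^2\ge4\pi(1-\theta)\frac{33}{32}$. Using \eqref{gr} with the constant $1/200$, we get
\[
I_\mu(t_1V)\ge\tfrac{99}{200}\|t_1V\|^2-C\mu>2\pi
\]
if $c$ is small. The claim holds in this case too.
\end{proof}

We next estimate $\rho(K,D)$ when $D$ has small capacity relative to the boundary. Put
\[
r(x)=1-|x|^2,\qquad g(x,z)=\log\frac{|1-x\bar z|}{|x-z|}.
\]
Recall that $|1-x\bar z|^2=r(x)r(z)+|x-z|^2$.

\begin{lemma}\label{iso}
Let $\chi:[0,1]\to[0,\infty)$ be continuous and nondecreasing, with $\chi(r)\ge r/C_0$. Suppose that $\psi\in H^1_0(B)$ is harmonic in $D$, that $\psi\ge\chi(r(x))$ in $D$, and that $\|\psi\|^2\le4\pi\e^2$. Then $|D|\le C\e^2$, and for every compact $K\subset D$,
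\[
\rho(K,D)\le\max_{0\le r\le1}r^2e^{-\chi(r)^2/\e^2}+C\e^2e^{-T(K,D)/8}.
\]
The constant $C$ depends only on $C_0$.
\end{lemma}
\begin{proof}
Hardy's inequality gives $|D|\le C_0^2\int\psi^2/r^2\le C\e^2$. Put $T=T(K,D)$ and $y=|K|/\e^2$. By \eqref{lev}, $ye^T\le C$. If $y\ge1/2$, then $T\le C$ and the assertion follows from $\rho(K,D)\le|D|/\pi$. So let $y<1/2$, and put $\ell=\e y^{1/4}$.

Let $\nu$ be a probability measure of finite energy on $K$. Its potential $\phi=\int g(\cdot,z)d\nu(z)$ satisfies $\langle\phi,\xi\rangle=2\pi\int\xi\,d\nu$ and $\|\phi\|^2=2\pi\iint g\,d\nu d\nu$. Every $p\in C_c^\infty(D)$ is orthogonal to $\psi$. We apply Bessel's inequality to $\phi$ with the pair $p,\psi$, and minimize over $p\ge1$ on $K$. This gives
\begin{equation}\label{bes}
T\le2\iint g\,d\nu d\nu-\e^{-2}\Big(\int\chi(r)d\nu\Big)^2 .
\end{equation}

\emph{Case 1. Some closed disc of radius $2\ell$ cuts out a set $K'\subset K$ with $|K\setminus K'|\le\e^2y^{5/4}$.} Let $\nu$ be the logarithmic equilibrium measure of $K'$. P\'olya's inequality \cite[Theorem 5.3.5]{R} says that the logarithmic capacity of $K'$ is at least $(|K'|/\pi)^{1/2}$. Equivalently,
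\[
\iint\log|x-z|^{-2}d\nu d\nu\le\log(\pi/|K'|).
\]
Let $r_-=\min_{K'}r$. For $x,z\in K'$ we have $|1-x\bar z|\le r_-+12\ell$. Therefore \eqref{bes} gives
\[
\frac{|K'|}{\pi}e^T\le(r_-+12\ell)^2e^{-\chi(r_-)^2/\e^2}\le\max_rr^2e^{-\chi(r)^2/\e^2}+C\e^2y^{1/4}.
\]
Also $|K\setminus K'|e^T\le C\e^2y^{1/4}$. Since $y\le Ce^{-T}$, the assertion follows.

\emph{Case 2. There is no such disc.} We claim that there is a probability measure $\nu$ on $K$ with density at most $\e^{-2}y^{-5/4}$ which gives mass at most $1/2$ to each open disc of radius $\ell/2$.

If no disc of radius $\ell$ contains more than half of the area of $K$, take the normalized area of $K$. Otherwise, let $x_1$ be the center of such a disc. Take the average of the normalized areas of $K\cap\{|x-x_1|<\ell\}$ and $K\cap\{|x-x_1|>2\ell\}$. This proves the claim.

For this $\nu$ and every $x$,
\[
\begin{split}
\int\log\Big(1+\frac{\e^2}{|x-z|^2}\Big)d\nu(z)
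&\le\log\Big(1+\frac{4\e^2}{\ell^2}\Big)+\int_0^\infty\min\Big\{\frac12,\frac\pi4y^{-3/4}e^{-s}\Big\}ds\\
&\le\Big(\frac12+\frac38\Big)\log\frac1y+C .
\end{split}
\]
On the other hand,
\[
2g(x,z)=\log\Big(1+\frac{r(x)r(z)}{|x-z|^2}\Big)\le\log\Big(1+\frac{\e^2}{|x-z|^2}\Big)+\frac{r(x)+r(z)}{\e}.
\]
With $X=\e^{-1}\int r\,d\nu$, inequality \eqref{bes} gives
\[
T\le\tfrac78\log\tfrac1y+C+2X-X^2/C_0^2\le\tfrac78\log\tfrac1y+C .
\]
Hence $ye^T\le Cy^{1/8}\le Ce^{-T/8}$, which proves the assertion.
\end{proof}

For disjoint $D_1,D_2\subset B$, \eqref{lev} gives $\rho(K_1,D_1)+\rho(K_2,D_2)\le1$. We need a uniform strict form of this inequality.

\begin{lemma}\label{two}
There are $T_0>0$ and $\theta<1$ with the following property. Let $D_1,D_2\subset B$ be disjoint and open. Let $K_i\subset D_i$ be compact, with $T_i=T(K_i,D_i)\ge T_0$. If the numbers $\rho_i=\rho(K_i,D_i)$ satisfy $\rho_2\le\rho_1$, then $\rho_2\le\theta(1-\rho_1)$.
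\end{lemma}
\begin{proof}
Otherwise there is a sequence of configurations with $T_i\to\infty$, $\rho_2/(1-\rho_1)\to1$ and $\rho_1\to\bar\rho\in[1/2,1]$. We omit the index.

Suppose first that $\bar\rho<1$. Since $|D_1|+|D_2|\le\pi$, we have $|D_i|-\pi\rho_i\to0$. By \eqref{lev}, we can choose level sets in $D_1$ and $D_2$, with $s\to0$, for which $P^2-4\pi A\to0$. Their areas tend to $\pi\bar\rho$ and $\pi(1-\bar\rho)$. Their perimeters are bounded, so they converge in $L^1$ along a subsequence. The limits satisfy equality in the isoperimetric inequality. They are thus two disjoint discs in $B$, of positive radii and total area $\pi$. This is impossible.

Now let $\bar\rho=1$. Put $T_B=T(K_1,B)$, so that $T_1\le T_B\le\log(\pi/|K_1|)$. Let $p$ and $p_1$ be the capacitary potentials of $(K_1,B)$ and $(K_1,D_1)$. Then $\phi=T_Bp/2$ equals $\int g(\cdot,z)d\nu(z)$ for a probability measure $\nu$ on $K_1$. Since $-\Delta r=4$, \eqref{lev} applied to $(K_1,B)$ gives
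\[
\int r\,d\nu=\frac{T_B}\pi\int p=\frac1\pi\int_0^{T_B}A(s)ds\ge\frac{|K_1|}\pi(e^{T_B}-1)\ge\rho_1-e^{-T_1}\to1 .
\]
Hence $q=\int\frac{1-|z|}{1+|z|}d\nu\to1$. From $2g\ge r(x)r(z)/|1-x\bar z|^2$ we get $\phi\ge qr/2$ in $B$.

Put $\zeta=T_1p_1/2$. We have $\|\phi\|^2=\pi T_B$ and $\langle\phi,\zeta\rangle=\|\zeta\|^2=\pi T_1$. Therefore
\[
\|\phi-\zeta\|^2=\pi(T_B-T_1)\le\pi\log(1/\rho_1).
\]
In $D_2$ the function $\phi-\zeta$ equals $\phi$ and is harmonic. Apply Lemma \ref{iso} in $D_2$, with $\psi=(\phi-\zeta)/q$, $\chi(r)=r/2$ and $4\e^2=q^{-2}\log(1/\rho_1)$. It gives
\[
\rho_2\le4\e^2/e+o(\e^2)=(1/e+o(1))(1-\rho_1),
\]
a contradiction.
\end{proof}

\section{Behavior near the threshold}\label{s5}
In this section $\Omega=B$ and $k\equiv1$, so $F(t)=(e^{t^2}-1)/2$. Put
\[
E(a)=\inf\Big\{\tfrac12\|u\|^2\ \Big|\ \int F(u)=a\Big\},\qquad a_*=\frac\pi2,\qquad E_*=E(a_*).
\]
The function $E$ is nondecreasing. Given $v\ne0$, choose $t>0$ with $\int F(tv)=a$. Then
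\begin{equation}\label{leg}
\la a+m_\la(v)\ge\la a+I_\la(tv)=\tfrac12\|tv\|^2\ge E(a).
\end{equation}
Since $a_*<L$, Lemma \ref{disc} (i) and \eqref{leg} give $E_*<2\pi$. Testing with a first eigenfunction gives $E_*<\Lambda_1a_*$.

By \eqref{TM}, $E(a)$ is therefore attained for $0<a\le a_*$. A nonnegative minimizer $u_a$ is a positive solution of \eqref{p} for some $\la_a\in(0,\Lambda_1)$. It is a ground state by \eqref{leg}. It is radial, with $u_a'<0$ on $(0,1]$, by \cite{GNN} and Hopf's lemma. The Pohozaev identity reads
\begin{equation}\label{poh}
|\nabla u_a|^2=\frac{2a}\pi\la_a\quad\text{on }\partial B .
\end{equation}

For $\la\in(0,\Lambda_1)$ and $u^\pm\ne0$, define
\[
J_a(\la,u)=\la a+M_\la(u),\qquad
\mathcal U_\eta=\{(\la,u)\mid\la a_*+m_\la(u^+)\le E_*+\eta\}.
\]
We always take $E_*+\eta<\min\{2\pi,\Lambda_1a_*\}$. Since $c_0(\la)\to2\pi$ as $\la\to0$, the parameter $\la$ then stays in a compact subset of $(0,\Lambda_1)$ on $\mathcal U_\eta$. Lemma \ref{lsc} and the equality case of \eqref{leg} give the following fact.
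\begin{enumerate}
\item[($*$)] Let $0\le v_n\in\mathcal N_{\la_n}$ and $\la_na_*+m_{\la_n}(v_n)\to E_*$. Then a subsequence of $(\la_n,v_n)$ converges strongly to a pair $(\la_*,u_0)$. Here $u_0>0$ is a minimizer for $E_*$ and $\la_*$ is its multiplier.
\end{enumerate}

Our goal in this section is the following barrier.

\begin{proposition}\label{bar}
There is $\eta>0$ such that $J_{a_*}>E_*+2\pi$ on $\mathcal U_\eta$.
\end{proposition}

We first measure the energy that is lost by vanishing on a set.

\begin{lemma}\label{fill}
Let $D\subset B$ be open and nonempty, and let $X=\{\xi\in H^1_0(B)\mid\xi=0\text{ a.e.\ in }D\}$. Let $0\le\zeta\in X\setminus\{0\}$ satisfy $I_\la'(\zeta)\xi=0$ for all $\xi\in X$. Define $\phi\in H^1_0(B)$ by $-\Delta\phi=\la f(\zeta)$, and put $\psi=\phi-\zeta$ and $\ga=\|\psi\|^2$.

Then $\psi\ge0$, $\psi$ equals $\phi$ and is harmonic in $D$, and $\ga=\la\int f(\zeta)\psi>0$. Moreover,
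\begin{equation}\label{cost}
I_\la(t\phi)\le I_\la(\zeta)-\tfrac12t^2\ga\qquad(t\ge0).
\end{equation}
\end{lemma}
\begin{proof}
The function $\psi$ is orthogonal to $X$. Since $\phi>0$, we have $\psi^-\in X$, and so $\psi\ge0$. The statement in $D$ is clear. Orthogonality also gives $\ga=\langle\phi,\psi\rangle=\la\int f(\zeta)\psi$ and $\|\phi\|^2=\|\zeta\|^2+\ga$.

By the convexity of $F(\sqrt s)$ and the inequality $\phi^2\ge\zeta^2+2\zeta\psi$,
\[
F(t\phi)\ge F(\zeta)+\tfrac12f(\zeta)\big(t^2(\zeta+2\psi)-\zeta\big).
\]
We integrate and use $\la\int\zeta f(\zeta)=\|\zeta\|^2$ to obtain \eqref{cost}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bar}]
If $m_\la(u^-)\ge2\pi$, then $J_{a_*}\ge E_*+2\pi$ by \eqref{leg}. Equality would make $u^+$ a multiple of a minimizer for $E_*$. Such a minimizer is positive, which contradicts $u^-\ne0$.

It remains to treat the case
\[
\omega:=\big(2\pi-m_\la(u^-)\big)/\la>0 .
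\]
We show that there are $\eta,c>0$ such that
\begin{equation}\label{goal}
J_{a_*}(\la,u)-E_*-2\pi\ge c\,\omega^{3/2}
\end{equation}
for all such $(\la,u)\in\mathcal U_{2\eta}$ with $u\in C_c^\infty(B)$. By density and continuity, \eqref{goal} then holds on $\mathcal U_\eta$ whenever $\omega>0$.

It suffices to take a sequence of smooth pairs with $\omega>0$ and $\la a_*+m_\la(u^+)\to E_*$, and to prove \eqref{goal} along a subsequence. We omit the index. Let $D=\{u<0\}$, and let $X$ be as in Lemma \ref{fill}. By ($*$), $|D|\to0$. By \eqref{FK} and Lemma \ref{disc} (i), $\omega\le C|D|\to0$.

\emph{Step 1. The cost of $D$.} Let $\zeta\ge0$ minimize $\|\zeta\|^2$ in $X$ under the constraint $\int F(\zeta)=a_*-\omega$. The computation in \eqref{leg} with $v=u^+$ gives
\begin{equation}\label{j1}
\tfrac12\|\zeta\|^2\le\la(a_*-\omega)+m_\la(u^+)=J_{a_*}(\la,u)-2\pi .
\end{equation}
The middle term is at most $E_*+o(1)<2\pi$, so the minimizer exists by \eqref{TM}. Let $\mu$ be its multiplier.

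The same bound shows that a subsequence of $\zeta$ converges strongly to a minimizer $u_0$ for $E_*$. Then $f(\zeta)\to f(u_0)$ in every $L^p$, $p<\infty$, and $\mu$ tends to the multiplier $\mu_0$ of $u_0$.

Apply Lemma \ref{fill} with $\mu$ in place of $\la$. We have $\phi\to u_0$ in $C^1(\overline B)$, $0\le\zeta\le\phi$ and $\ga\to0$. In particular $\phi\ge cr$, so Lemma \ref{iso} gives
\[
\omega\le C|D|\le C\ga .
\]
Next, $\int f(\zeta)\psi/\sqrt\ga=\sqrt\ga/\mu\to0$. Since $\psi\ge0$ and $f(u_0)>0$, this forces $\psi/\sqrt\ga\rightharpoonup0$ in $H^1_0(B)$. By compact embedding, $\|\psi\|_4=o(\sqrt\ga)$. It follows that
\begin{equation}\label{app}
-\Delta\phi=\mu f(\phi)+\mathcal R,\qquad\|\mathcal R\|_4=o(\sqrt\ga),\qquad\int F(\phi)=a_*+o(\sqrt\ga).
\end{equation}

Choose $t=1+o(\sqrt\ga)$ with $\int F(t\phi)=a_*$. By \eqref{cost},
\[
E_*\le I_\mu(t\phi)+\mu a_*\le\tfrac12\|\zeta\|^2+\mu\omega-\tfrac12t^2\ga .
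\]
Together with \eqref{j1}, this gives
\begin{equation}\label{j2}
J_{a_*}(\la,u)-E_*-2\pi\ge\tfrac12\ga-\mu\omega-o(\ga^{3/2}).
\end{equation}

\emph{Step 2. The slope of $\phi$ at the boundary.} Let $\bar\phi$ be the angular mean of $\phi$, and put $\phi^\perp=\phi-\bar\phi$. The function $-u_0'$ is positive on $(0,1]$ and solves the equation for the first Fourier mode of $\mathcal L=-\Delta-\mu_0f'(u_0)$. By Sturm comparison, $\mathcal L$ has no Dirichlet kernel in any nonzero Fourier mode.

From \eqref{app} we get
\[
\|\mathcal L\phi^\perp\|_4\le o(1)\|\phi^\perp\|_4+o(\sqrt\ga).
\]
Hence $\phi^\perp=o(\sqrt\ga)$ in $W^{2,4}$, and so in $C^1(\overline B)$. The Pohozaev identity for \eqref{app} now gives
\[
\pi\bar\phi'(1)^2=2\mu a_*+o(\sqrt\ga)=\pi\mu+o(\sqrt\ga).
\]

Since $|\Delta\bar\phi|\le Cr$, we have $\bar\phi=|\bar\phi'(1)|\log\frac1{|x|}+O(r^3)$ near $\partial B$. Moreover $\log\frac1{|x|}\ge\frac r2+\frac{r^2}4$. So there are a fixed $r_0>0$ and numbers $b$ such that
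\[
\phi\ge b\,\chi(r)\ \text{ in }B,\qquad b^2=\mu+o(\sqrt\ga),
\]
where $\chi(r)=\frac r2+\frac{r^2}8$ for $r\le r_0$ and $\chi(r)=\chi(r_0)$ for $r\ge r_0$. In the region $r\ge r_0$ we have used that $\phi$ is superharmonic.

\emph{Step 3. The gain from the bubble.} Apply Lemma \ref{iso} to $\psi/b$, with $\e^2=\ga/(4\pi b^2)$. For $r=2\e s\le r_0$ we have
\[
r^2e^{-\chi(r)^2/\e^2}\le4\e^2s^2e^{-s^2-\e s^3}.
\]
For small $\e$, the right side is at most $R:=4\e^2e^{-1-\e/8}$, as one sees by treating $s\ge1/2$ and $s\le1/2$ separately. The range $r\ge r_0$ gives exponentially small values. Hence
\[
\rho(K,D)\le R+C\e^2e^{-T(K,D)/8}.
\]
Proposition \ref{comp} and Lemma \ref{disc} (iii) yield
\[
\omega\le\frac{\pi e}2R(1+C\e^2)\le\frac\ga{2b^2}\Big(1-\frac\e8+C\e^2\Big).
\]
Since $b^2=\mu+o(\sqrt\ga)$, we get $\mu\omega\le\frac12\ga-c\ga^{3/2}$. Now \eqref{goal} follows from \eqref{j2} and $\omega\le C\ga$.
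\end{proof}

\section{Proof of main theorems}\label{s6}
\begin{proof}[Proof of Theorem \ref{th2}]
Proposition \ref{test} gives $c_1(\la)<c_0(\la)+2\pi$. Let $(u_n)$ be a minimizing sequence for $M_\la$. Then
\[
\limsup m_\la(u_n^\pm)\le c_1(\la)-c_0(\la)<2\pi .
\]
By Lemma \ref{lsc}, along a subsequence the functions $u_n^\pm/\|u_n^\pm\|$ converge weakly to nonzero limits $v_\pm\ge0$ with $m_\la(v_+)+m_\la(v_-)\le c_1(\la)$. Since $v_+v_-=0$ almost everywhere, scaling $v_\pm$ into $\mathcal N_\la$ gives a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
If $\kappa=\infty$, then \eqref{cond} always holds, and (i) follows.

For (ii), Proposition \ref{test} gives $c_1(\la)\le c_0(\la)+2\pi$. By Lemma \ref{crit}, a minimizer would be continuous on $\overline B$. We show that, for small $\la$,
\begin{equation}\label{strict}
M_\la(u)>c_0(\la)+2\pi\quad\text{for every sign-changing }u\in H^1_0(B)\cap C_0(B).
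\end{equation}
By density, this proves (ii).

Let $D_1=\{u>0\}$ and $D_2=\{u<0\}$. With $T_0$ from Lemma \ref{two}, put
\[
R_i=\sup\{\rho(K,D_i)\mid T(K,D_i)\ge T_0\}>0 .
\]
Replacing $u$ by $-u$ if necessary, we may assume $R_2\le R_1$. Lemma \ref{two} gives $R_2\le\theta(1-R_1)$, and in particular $R_1<1$.

By \eqref{lev}, we always have $\rho(K,D_1)\le1$ and $\rho(K,D_2)\le1-|D_1|/\pi\le1-R_1$. Hence each $D_i$ satisfies the hypothesis of Proposition \ref{comp} with $R=R_i$ and $\eta=(1-R_1)e^{T_0/8}$. Using Lemma \ref{disc} (i) and (ii), we obtain
\[
\begin{split}
2\pi-m_\la(u^+)&\le\delta\big(\la-\la(1-R_1)(1-C\la)\big)\le\delta(\la)-(L-o(1))\la(1-R_1),\\
2\pi-m_\la(u^-)&\le\delta(\la R_2e^{C\la})\le(L+o(1))\theta\la(1-R_1).
\end{split}
\]
Here $o(1)\to0$ as $\la\to0$, uniformly in $u$. Since $\theta<1$, the sum is less than $\delta(\la)$ for small $\la$. This is \eqref{strict}.
\end{proof}

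\begin{proof}[Proof of Theorem \ref{th3}]
Fix $\eta$ as in Proposition \ref{bar}, and let $a_n\uparrow a_*$ with $a_n<a_*$.

\emph{Step 1. Minimization.} Let $a=a_n$. By \eqref{poh}, the ground state $u_a$ satisfies \eqref{cond}. For large $n$,
\[
\la_aa_*+c_0(\la_a)=E(a)+\la_a(a_*-a)<E_*+\eta .
\]
Therefore Proposition \ref{test} gives
\begin{equation}\label{inf}
\inf_{\mathcal U_\eta}J_{a_n}<E(a_n)+2\pi .
\end{equation}
Along a minimizing sequence, $m_\la(u^+)\le E_*+\eta<2\pi$. By \eqref{leg} and \eqref{inf}, $m_\la(u^-)$ also stays below a constant less than $2\pi$. As in the proof of Theorem \ref{th2}, Lemma \ref{lsc} gives a minimizer $(\la_n,u_n)\in\mathcal U_\eta$, with $u_n^\pm\in\mathcal N_{\la_n}$ and $m_{\la_n}(u_n^-)<2\pi$.

\emph{Step 2. The minimizers are solutions.} By \eqref{inf}, $\limsup J_{a_*}(\la_n,u_n)\le E_*+2\pi$. Suppose that $u_n^-/\|u_n^-\|$ had a nonzero weak limit point. Lemma \ref{lsc} (i) would give a pair in $\mathcal U_\eta$ with $J_{a_*}\le E_*+2\pi$, contradicting Proposition \ref{bar}.

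Thus $u_n^-/\|u_n^-\|\rightharpoonup0$. By Lemma \ref{lsc} (ii), $m_{\la_n}(u_n^-)\to2\pi$, and consequently $\la_na_*+m_{\la_n}(u_n^+)\to E_*$. By ($*$), a subsequence satisfies $\la_n\to\la_*$ and $u_n^+\to u_0$, where $u_0$ is a minimizer for $E_*$. With \eqref{poh}, this is (i).

For large $n$, the constraint defining $\mathcal U_\eta$ is not active. So $u_n$ solves the equation by Lemma \ref{crit}. Differentiating $J_{a_n}$ in $\la$ gives $\int F(u_n)=a_n$. Deleting a third nodal domain would lower $J_{a_n}$ without leaving $\mathcal U_\eta$, so $u_n$ has exactly two.

We now have $\int F(u_n^-)=a_n-\int F(u_n^+)\to0$, and therefore $\|u_n^-\|^2\to4\pi$. Since $\|u_n^-\|^2=\la_n\int u_n^-f(u_n^-)$ and $u_n^-\to0$ in $L^2$, it follows that $\max u_n^-\to\infty$. Lemma \ref{lsc} (ii) gives concentration at a point $x_0\in\overline B$. It remains to prove (iii), which also implies $x_0\in\partial B$.

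\emph{Step 3. Location.} Suppose that, along a subsequence, the connected set $D_n=\{u_n<0\}$ contains a point with $r\ge2\sigma$, where $\sigma>0$ is fixed. Along a further subsequence, $u_n^+\to u_0>0$ uniformly on some circle $\{r=s\}$ with $\sigma<s<2\sigma$. This follows from strong convergence in $H^1$. Hence $D_n$ does not meet that circle, and $D_n\subset\{r>\sigma\}$.

Apply Lemma \ref{fill} with $D=D_n$ and $\zeta=u_n^+$. Then $\phi\to u_0$ in $C^1(\overline B)$, $\ga\to0$, and $\psi\ge c$ on $D_n$. So every compact $K\subset D_n$ has $\operatorname{cap}(K,B)\le C\ga$. By \eqref{lev},
\[
|D_n|\le\pi e^{-c/\ga}.
\]
The maximum point $t$ of $I_{\la_n}(t\phi)$ tends to $1$. So \eqref{cost} gives $I_{\la_n}(u_n^+)\ge c_0(\la_n)+\ga/4$ for large $n$. On the other hand, \eqref{inf} and \eqref{leg} give $I_{\la_n}(u_n)<c_0(\la_n)+2\pi$. Using \eqref{FK}, we arrive at
\[
\ga/4<2\pi-I_{\la_n}(u_n^-)\le C|D_n|\le Ce^{-c/\ga}.
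\]
This is impossible as $\ga\to0$, and the proof is complete.
\end{proof}

\section{Counterparts}\label{s7}
Theorem \ref{th1} (ii) depends on both the smallness of $\la$ and the shape of the domain.

\begin{proposition}
Assume (F) with $\kappa<\infty$.
\begin{enumerate}
\item[(a)] For every $\Omega$, the level $c_1(\la)$ is attained when $\la$ is close to $\Lambda_1$.
\item[(b)] Suppose that $\Omega\subset\{|x_2|<1\}$ contains two disjoint discs of radius $0.95$. Then $c_1(\la)$ is attained for all small $\la$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Testing with a first eigenfunction gives $c_0(\la)\to0$ as $\la\uparrow\Lambda_1$. The function $H(t)=\frac12tf(t)-F(t)$ is positive for $t>0$. By \eqref{gr}, $f\le\eta+C_\eta H$ on $[0,\infty)$ for every $\eta>0$. A ground state satisfies $\la\int H(u_0)=c_0(\la)$. Hence $\int_{\partial\Omega}|\nabla u_0|=\la\int f(u_0)\to0$, and \eqref{cond} holds.

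(b) We use Flucher's theorem \cite{F}: if $\|v_n\|^2\le4\pi$ and $v_n\rightharpoonup0$, then $\limsup\int(e^{v_n^2}-1)\le\pi e\,r_\Omega^2$, where $r_\Omega$ is the maximal harmonic radius of $\Omega$. Here $r_\Omega\le4/\pi$, the value for the strip. The argument for the upper bound in Lemma \ref{disc} (i) then gives
\[
2\pi-c_0(\la)\le(16/\pi^2+o(1))L\la .
\]
By \eqref{tr}, $4\pi-c_1(\la)\ge(2\cdot0.95^2-o(1))L\la$. Since $2\cdot0.95^2>16/\pi^2$, we get $c_1(\la)<c_0(\la)+2\pi$. We conclude as in the proof of Theorem \ref{th2}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{disc}}
\emph{Lower bound in (i).} Fix $\kappa'<\kappa$, and put
\[
H=\frac4{e\kappa'\la},\qquad \ell(x)=\log\big(1+(e^H-1)|x|^2\big),\qquad Y=H-\ell\in H^1_0(B).
\]
A direct computation gives
\[
\|Y\|^2=4\pi(H-1+e^{-H}),\qquad \int_{\{\ell\le A\}}e^{-2\ell}\ge\pi e^{-H}(1-e^{-A})\quad(0<A<H).
\]
Write $t^2=(1+\tau/H)/H$. For $\tau\le0$ we have
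\[
I_\la(tY)\le\tfrac12\|tY\|^2\le2\pi-\frac{2\pi}H(1-e^{-H}).
\]
For $\tau\ge0$, on $\{\ell\le A\}$ we have $t^2Y^2\ge H+\tau(1-2A/H)-2\ell$. Also $F(s)e^{-s^2}\to\kappa/2$ as $s\to\infty$. Fixing $A$ large and then taking $\la$ small, we get
\[
I_\la(tY)\le2\pi+\frac{2\pi}H\Big(\tau-1+e^{-H}-e^{\tau(1-2A/H)-1}\Big)\le2\pi-\frac{2\pi}H(1-o(1)).
\]
Since $2\pi/H=\pi e\kappa'\la/2$, this proves $\liminf\delta(\la)/\la\ge L$.

\emph{Upper bound in (i).} Let $\kappa<\infty$. Let $U$ be a radial ground state, which exists by Lemma \ref{lsc} and symmetrization. Put $\beta=\|U\|^2$ and $W=(4\pi/\beta)^{1/2}U$.

As $\la\to0$ we have $W\rightharpoonup0$. Otherwise Lions' theorem would bound $\int F(tW)$ for some $t>1$, and $m_\la(W)$ would exceed $2\pi$. The Carleson--Chang estimate \cite{CC} for weakly null sequences with $\|W\|^2\le4\pi$ gives
\begin{equation}\label{cc}
\limsup_{\la\to0}\int F_1(W)\le L,\qquad F_1(t)=\frac\kappa2(e^{t^2}-1).
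\end{equation}
For every $\eta>0$,
\begin{equation}\label{F1}
|F-F_1|\le\eta F_1+C_\eta t^2,\qquad|tf-2t^2F_1|\le\eta t^2F_1+C_\eta t^2 .
\end{equation}
Since $2\pi-\delta(\la)\ge I_\la(W)$, we have $\delta(\la)\le\la\int F(W)\le(L+o(1))\la$. This proves (i). By \eqref{gr}, we also have $\beta\to4\pi$.

\emph{Proof of (ii).} The function $\la'\mapsto\delta(\la')+m_{\la'}(U)$ has a minimum at $\la$. So $\delta'(\la)=\int F(U)$ at every point of differentiability. Since $\delta$ is monotone, it suffices to show that $\liminf\int F(U)\ge L$.

Suppose that $\int F(U)\to\Phi<L$ along a sequence. By (i),
\[
\frac{2\pi-\beta/2}\la\to y:=L-\Phi>0 .
\]
In particular $\vartheta:=4\pi/\beta-1>0$. Let $d\sigma=F_1(U)dx$. From \eqref{F1} and $\la\int Uf(U)=\beta$, we get $\sigma(B)\to\Phi$ and $\int\vartheta U^2d\sigma\to y$.

We have $F_1(W)\ge e^{\vartheta U^2}F_1(U)$. We use $e^s\ge1+s+s^2/2$, the Cauchy--Schwarz inequality and \eqref{cc} to obtain
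\[
L\ge\Phi+y+\frac{y^2}{2\Phi},
\]
where the last term is $\infty$ if $\Phi=0$. This contradicts $\Phi+y=L$.

\emph{Proof of (iii).} Let $k\equiv1$ and $\mu=U(0)$. Then $\mu\to\infty$, because $\la\int Uf(U)\to4\pi$. Mancini--Martinazzi \cite[Theorem 1]{MM} proved that positive radial solutions of $-\Delta U=\la Ue^{U^2}$ in $H^1_0(B)$ satisfy $\beta=4\pi+O(\mu^{-4})$ as $\mu\to\infty$. Since $F(t)\ge tf(t)/(2+2t^2)$,
\[
\frac\beta{2+2\mu^2}\le\la\int F(U)=\delta(\la)+\frac\beta2-2\pi\le C\la+C\mu^{-4}.
\]
Hence $\mu^{-2}\le C\la$. For almost every small $\la$, therefore,
\[
\Big(\frac{\delta(\la)}\la\Big)'=\frac{\beta-4\pi}{2\la^2}\le C .
\]

It remains to check that $\delta$ is locally Lipschitz. Let $\la'<\la$ and $tU\in\mathcal N_{\la'}$. By \eqref{gr}, $\la'\int F(tU)\le m_{\la'}(U)+C\la'$. Hence
\[
m_{\la'}(U)\le m_\la(U)+(\la-\la')\big(m_{\la'}(U)/\la'+C\big),
\]
which gives the Lipschitz bound. Integrating the bound on $(\delta/\la)'$ from $0$ and using (i), we obtain (iii). \qed

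\end{document}
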